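\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\thetable}{\Alph{table}}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
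\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ct}{\chi_{top}}
\newcommand{\dch}{\dim_{ch}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\fund}{fund}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\MW}{MW}

\title[Matter representations of elliptic threefolds]{Matter representations and the Euler characteristic of arbitrary elliptic Calabi--Yau threefolds with section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grassi and Morrison expressed the Euler characteristic of an elliptic Calabi--Yau threefold in terms of a Lie group $G$ and a representation of $G$. They assumed that the threefold is smooth, that the fibration is flat, and that the Weierstrass model is singular along one smooth curve and otherwise general. We remove all of these hypotheses. To each singular point of the Weierstrass model we attach a quaternionic representation of $G$, given by one formula in the orders of vanishing of periods. With these representations we prove the Euler characteristic formula, the relation $H-V=273-29T$, and the Green--Schwarz equations, for every elliptic Calabi--Yau threefold with a section. As a byproduct we obtain a short list containing every representation of a simple factor of $G$ which can occur.
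\end{abstract}

\maketitle

By the work of Brieskorn and Grothendieck, the deformations of a rational double point are governed by a simply laced Lie algebra. The Weierstrass model $W\to B$ of an elliptic Calabi--Yau threefold $X$ has curves of such points, and these determine the simple factors of a reductive group $G$. String theory predicts that $X$ also determines a quaternionic ``matter'' representation of $G$, whose dimension and whose traces in degrees $2$ and $4$ are fixed by the cancellation of anomalies.

Grassi and Morrison \cite[Main Theorem]{GM} proved the prediction about the dimension, in the form
\[
30K_B^2+\tfrac12\ct(X)=(g-1)\dch\adj+(g'-g)\dch\rho_0+\sum_P\delta_P\dch\rho_P .
\]
Here $X$ is smooth and flat over $B$, there is one smooth curve of singularities, and the Weierstrass equation is otherwise general. The local representations $\rho_P$ come from the branching rules of Katz and Vafa \cite{KV}, adjusted for monodromy as in \cite{AKM}, and the formula is checked for each Kodaira type. The sequel \cite{GM2} treats further degenerations, still for smooth $X$ of Mordell--Weil rank zero. Arras, Grassi and Weigand \cite{AGW,GW} allowed $\Q$-factorial terminal singularities and found the correction by Milnor numbers, again under a genericity assumption. Other families are treated in \cite{EJK,GW2}, and models with singular curves in \cite{KMRT}. Park \cite{Park} wrote the predicted equations, abelian factors included, in terms of intersection theory. Fierro Cota \cite{FC} derived them for smooth $X$ from the holomorphic anomaly equations of topological string theory.

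In this paper we construct the representation and prove all the equations (Theorem~\ref{th:main}). The discriminant and the Mordell--Weil group are arbitrary, and $X$ need not have a smooth minimal model. Non-flat fibrations and singular bases are reduced to this setting by Lemma~\ref{lem:model}. We do keep the assumption that there is a section.

The central point is that the matter is an actual representation. The geometry supplies a sum of weights with fractional coefficients, from which a monodromy term has to be subtracted. We prove that every irreducible representation nevertheless has a non-negative integral multiplicity, which is even when the representation is real. This accounts uniformly for the factors $\delta_P=\frac12$ in \cite{GM}.

Several ideas are borrowed. Intersection numbers with root hyperplanes were used to count curves by Bryan, Katz and Leung \cite{BKL}, and they are the root valuations of \cite{GKM}. In physics, localized matter is computed from the cokernel of the adjoint action of a Higgs field \cite{CCHV,CDSV}; the torsion of such a cokernel is one summand of our representation. The use of affine Weyl reflections to obtain the gauge anomalies is suggested by the large gauge transformations of Grimm and Kapfer \cite{GK}.

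In Section~\ref{sec:G} we fix a model and define $G$. Section~\ref{sec:val} extracts the local data from a singular point, and Section~\ref{sec:rep} turns them into a representation. In Section~\ref{sec:main} we state the Main Theorem and prove the dimension formulas. Section~\ref{sec:GS} proves the Green--Schwarz equations, and Section~\ref{sec:list} discusses which representations occur.

\section{The threefold and the group $G$}\label{sec:G}

\begin{definition}
An \emph{elliptic Calabi--Yau threefold with section} is a normal complex projective threefold $\mathcal X$ with canonical singularities, $K_{\mathcal X}\sim0$ and $H^1(\cO_{\mathcal X})=0$, together with a morphism onto a normal surface $\mathcal B$ whose general fiber is an elliptic curve and which has a rational section.
\end{definition}

A \emph{$(4,6)$ point} of a Weierstrass equation $y^2=x^3+fx+g$ is a point $P$ of the base with $\mult_Pf\ge4$ and $\mult_Pg\ge6$. The following reduction is essentially due to Nakayama and Grassi \cite{Na,Gr}.

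\begin{lemma}\label{lem:model}
There is a resolution $B\to\mathcal B$ such that $\mathcal X$ is birational over $\mathcal B$ to a Weierstrass model $W\to B$ with $f\in H^0(-4K_B)$, $g\in H^0(-6K_B)$ and no $(4,6)$ point.
\end{lemma}

\begin{proof}
Start with the minimal resolution $B$ and the Weierstrass model $W$ which is minimal along every curve, with $f\in H^0(4\mathcal L)$ and $g\in H^0(6\mathcal L)$. The divisor on $W$ of the three-form of $\mathcal X$ is the pullback of an integral divisor $Z\sim K_B+\mathcal L$. It is effective because $\mathcal X$ is canonical. It is exceptional over $\mathcal B$ because, over the generic point of a curve in $\mathcal B$, both $\mathcal X$ and $W$ are crepant to the minimal regular model.

By Kodaira's formula, $\mathcal L\equiv J+\sum c_CC$ with $J$ nef and $0\le c_C<1$. Since $K_B$ is nef over $\mathcal B$, the divisor $\sum_{C\text{ exceptional}}c_CC-Z$ has non-positive degree on all exceptional curves. It is therefore effective, which forces $Z=0$. Thus $K_W\sim0$, and $W$ is canonical because its three-form is regular on a resolution.

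If there is a $(4,6)$ point, blow it up and divide $f$ and $g$ by the fourth and sixth powers of the equation of the exceptional curve. The new model again has trivial canonical class, and it contains one more crepant divisor of the original one. There are finitely many such divisors \cite{Reid}, so the process stops.
\end{proof}

{}From now on $W\to B$ is any model as in the lemma, and $X\to W$ is a projective crepant morphism with $X$ $\Q$-factorial and terminal. Such an $X$ exists, is factorial, and has isolated hypersurface singularities \cite{Reid,Ka}. We write $\mu(X,x)$ for their Milnor numbers, $\pi:X\to B$ for the fibration and $S$ for the zero section.

\begin{remark}
If $\mathcal X$ is itself $\Q$-factorial and terminal, it is joined to $X$ by flops. It then has the same Euler characteristic and the same analytic singularities as $X$ \cite{Ko}. If it is also flat over a smooth $\mathcal B$, then $B=\mathcal B$, since no crepant divisor lies over a point.
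\end{remark}

Let $\Sigma_i\subset B$ be the irreducible curves over which $W$ is singular, and let $g_i$ be their geometric genera. The transverse singularity along $\Sigma_i$ has a root system $\Psi_i$ of rank $r_i$, with simple Lie algebra $\fa_i$.

We lift a symmetry $\tau$ of a Dynkin diagram to the automorphism which permutes the Chevalley generators, with one exception. For the involution of $A_{2k}$ we use $A\mapsto-Q^{-1}A^TQ$, where $Q$ is antidiagonal, equal to $1$ on the middle coordinate and symplectic on the other $2k$. This automorphism has order four and fixed algebra $\mathfrak{sp}(k)\subset\mathfrak{sl}_{2k}\subset\mathfrak{sl}_{2k+1}$. We call these lifts \emph{standard}.

Let $\fg_i\subset\fa_i$ be the subalgebra fixed by the monodromy along $\Sigma_i$, and $\adj_i$ its adjoint representation. If the monodromy has order two, write $\fa_i=\fg_i\oplus\rho_{0,i}$ and let $g_i'$ be the genus of the monodromy double cover. If $\fg_i$ is of type $G_2$, write $\fa_i=\fg_i\oplus\rho_{0,i}^{\oplus2}$ and let $g'_i$ be the genus of the triple cover. If there is no monodromy, put $g_i'=g_i$ and $\rho_{0,i}=0$. These are the conventions of \cite{GM}.

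Let $\Lambda$ be the group, modulo torsion, of divisor classes on $X$ which have degree zero on the fibers and are trivial on $S$. A curve class $\alpha$ in the fibers defines the weight $D\mapsto D\cdot\alpha$ of $\Lambda$. By the Shioda--Tate--Wazir theorem \cite{Wa}, $\Lambda\otimes\C$ is the direct sum of two parts. The first is spanned by the exceptional divisors of $X\to W$; those over $\Sigma_i$ are, up to sign, the simple coroots of $\fg_i$. The second is orthogonal to all the $\Psi_i$ and is isomorphic to $\MW\otimes\C$, where $\MW$ is the Mordell--Weil group.

\begin{definition}
$G$ is the connected reductive group with Lie algebra $\fg=\bigoplus\fg_i\oplus(\MW\otimes\C)$ and cocharacter lattice $\Lambda$. The \emph{charged dimension} $\dch V$ of a representation is the number of its nonzero weights, counted with multiplicity.
\end{definition}

We work with complex representations. One with an invariant symplectic form is the same thing as a quaternionic representation of the compact form of $G$.

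Finally, fix a finite set $\cP\subset B$ of \emph{special points}, large enough that the following hold over its complement. The reduced discriminant is smooth. Near each of its singular points, $W$ is the product of a rational double point with a disc in some $\Sigma_i$. Every curve transverse to the discriminant has smooth preimage in $X$. Put $\Sigma_i^\circ=\Sigma_i\setminus\cP$.

\section{A first look at a special point: valuations of roots}\label{sec:val}

Let $F_0(z)$, $z\in\C^3$, be the weighted homogeneous equation of a rational double point, with root system $\Phi$ of rank $r$, Cartan algebra $\fh$ and Weyl group $\cW$. The base of its miniversal unfolding is $\fh/\cW$. Write $F_a$, $a\in\fh$, for the pullback to $\fh$. We use the following classical facts \cite{Sl,Lo,KM}.
\begin{enumerate}
\item[(F1)] The surfaces $F_a=0$ have a projective simultaneous resolution, from which every deformation of the minimal resolution is induced. The second homology of a fiber is the root lattice. The exceptional curves over $a$ form a base of $\{\alpha\in\Phi:\alpha(a)=0\}$.
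\item[(F2)] The family is weighted homogeneous, with weight one on $\fh$. The period of $dz/dF_a$ on $\alpha$ is a fixed nonzero multiple of $\alpha(a)$.
\item[(F3)] $\prod_{\alpha\in\Phi}\alpha(a)$ is a nonzero constant times the product of the $r$ critical values of $F_a$. (Both are reduced equations of the discriminant in $\fh/\cW$.)
\end{enumerate}

\begin{lemma}\label{lem:period}
In a family induced by a germ $s\mapsto a(s)$ with $a(0)=0$, the period on $\alpha$ of any nowhere vanishing relative two-form is a unit times $\alpha(a(s))$.
\end{lemma}

\begin{proof}
The form is $b(z,s)\,dz/dF_{a(s)}$ with $b(0,0)\ne0$. Regard the period of $b(z,s)\,dz/dF_a$ as a holomorphic function of independent variables $(a,s)$. It vanishes where $\alpha(a)=0$, because there $\alpha$ is the class of a compact divisor. Rescaling $z$ and using (F2), its derivative with respect to $a$ at the origin is a nonzero multiple of $\alpha$.
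\end{proof}

Let $P\in\cP$. A local coordinate $t$ vanishing at $P$ is \emph{admissible} if the curve $t=0$ is tangent to no branch of the discriminant and the Weierstrass equation is minimal along that curve. A general coordinate is admissible, since $P$ is not a $(4,6)$ point. The order of $t$ on a branch $\gamma$ of $\Sigma_i$ is then the multiplicity $e_\gamma$ of $\gamma$.

Write $W_t$ and $X_t$ for the surfaces over the level curves of $t$ near $P$. Over $P$, the surface $W_0$ has at most one singular point $x_P$, a rational double point. Let $\Phi=\Phi_P$ be its root system, of rank $r_P$, and $\fg'$ the corresponding simple Lie algebra. If $W_0$ is smooth, all the objects below are zero. By \cite[Theorem 1.14]{Reid}, $X_0\to W_0$ is a partial resolution dominated by the minimal one. For small $t\neq0$, $X_t$ is the minimal resolution of $W_t$.

After a base change $t=u^N$, with $N$ divisible by $|\cW|$, the family $X_t$ has a simultaneous resolution $Y_u$. We obtain the following data.
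\begin{itemize}
\item[($\bullet$)] The exceptional curves of $X_t\to W_t$, $t\ne0$, form a base of a subsystem $\Phi^0=\Phi^0_P$ of $\Phi$. Each branch $\gamma$ of $\Sigma_i$ at $P$ contributes $e_\gamma$ components of type $\Psi_i$. By (F1), $\Phi^0$ is the root system of a Levi subalgebra $\fl\subset\fg'$. We denote the center of $\fl$ by $\fz=\fz_P$.
\item[($\bullet$)] The periods of $\Omega/dt$, where $\Omega$ is the three-form, give a germ $\varphi(u)\in\fz$ with $\varphi(0)=0$. By Lemma~\ref{lem:period}, $\alpha(\varphi)$ vanishes identically exactly when $\alpha\in\Phi^0$. For the other roots put
\[
v(\alpha)=\tfrac1N\ord_u\alpha(\varphi(u))\in\Q_{>0}.
\]
\item[($\bullet$)] The monodromy around $t=0$ is an element $w\in\cW$ preserving the base of $\Phi^0$. It satisfies $\varphi(\zeta u)=w\varphi(u)$, where $\zeta=e^{2\pi i/N}$.
\item[($\bullet$)] Intersection with divisors gives a linear map $\Lambda\to\fh^w$.
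\end{itemize}

\begin{lemma}\label{lem:indep}
Up to isomorphism, $(\Phi,\Phi^0,w,v)$ and the map $\Lambda\to\fh^w$ do not depend on the admissible coordinate.
\end{lemma}

\begin{proof}
If $t_0,t_1$ are admissible, so is $t_s=(1-s)t_0+st_1$ for all but finitely many $s\in\C$. It is therefore enough to prove local constancy in $s$. The order of $t_s$ on each branch of the discriminant is constant. So, in a fixed neighborhood of $P$, all the curves $t_s=t\ne0$ are transverse to the discriminant, and their preimages in $X$ form a smooth family. Its monodromy is killed by $t=u^N$. The classifying map thus lifts to $a(u,s)\in\fh$ for $u\ne0$, and the lift extends across $u=0$ because it is bounded. For $\alpha\notin\Phi^0$, the function $\alpha(a(u,s))$ has no zeros off $u=0$. Hence it is a unit times a power of $u$. This shows that $\Phi$ and $v$ are constant. The other data are topological invariants of the smooth family.
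\end{proof}

\section{A second look: the local representation}\label{sec:rep}

Let $G'$ be the adjoint group of $\fg'$. Choose a lift $\sigma\in G'$ of $w$ such that, for each cycle of $e$ simple factors of $\fl$ permuted by $w$, the automorphism $\sigma^e$ of a factor is standard. This can be arranged by multiplying any lift by an element of the maximal torus. Multiplying further by a central element of the Levi subgroup, we make $\sigma$ of finite order.

Put $\fk=\fl^\sigma$. It is reductive, with Cartan subalgebra $\ft=\fh^w$, and
\begin{equation}\label{eq:k}
\fl=\fz\oplus\bigoplus_\gamma\fa_i^{\oplus e_\gamma},\qquad
\fk=\fz^w\oplus\bigoplus_\gamma\fa_i^{\tau_\gamma}.
\end{equation}
Here $\gamma$ runs over the branches at $P$ of all the $\Sigma_i$, and $\tau_\gamma$ is the local monodromy along $\gamma$. Since $\ft$ contains the sum of the positive coroots of $\fl$, its centralizer in $\fl$ is $\fh$.

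\begin{theorem}\label{th:local}
There is a representation $M_P$ of $\fk$, with an invariant symplectic form, whose character on $\ft$ is
\begin{equation}\label{eq:local}
\ch M_P=\sum_{\alpha\in\Phi\setminus\Phi^0}v(\alpha)\,e^{\alpha}-(\ch\fl-\ch\fk).
\end{equation}
\end{theorem}

When $\Phi^0$ is empty, the dimension given by \eqref{eq:local} is twice Bezrukavnikov's formula for the dimension of an affine Springer fiber \cite{Be}. The proof has three steps. We first show that $\sigma$ can be deformed to the identity while commuting with $\fk$. This gives a self-dual lattice in a twisted loop algebra, from which we build $M_P$.

\subsection{Step I: The centralizer of $\fk$}
Let $C\subset G'$ be the centralizer of $\fk$. It is a reductive group containing $\sigma$. Write $C^\circ$ for its identity component and $\fc$ for its Lie algebra.

Let $\fl_1\subset\fl$ be the Levi subalgebra containing $\fh$ in which each factor $\mathfrak{sl}_{2k+1}$ with $\tau_\gamma\ne1$ is replaced by $\mathfrak{sl}_{2k}$. Let $\Phi^1$ be its root system and $\fs$ its center. Then $\fk\subset\fl_1$. Each simple factor of $\fk$ is a subalgebra $\fa^\tau\subset\fa$, embedded diagonally in a cycle of factors $\fa$ of $\fl_1$. Either $\fa^\tau=\fa$, or the pair is one of
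\[
\mathfrak{sp}(k)\subset\mathfrak{sl}_{2k},\quad
\mathfrak{so}_{2n-1}\subset\mathfrak{so}_{2n},\quad
\mathfrak f_4\subset\mathfrak e_6,\quad
\fg_2\subset\mathfrak{so}_8.
\]
Every simple root vector of $\fl_1$ occurs in a root vector of $\fk$. So the centralizer of $\fk$ in $\fl_1$ is $\fs$, and $\fs$ is a Cartan subalgebra of $\fc$.

\begin{lemma}\label{lem:inv}
If $\alpha\in\Phi$ vanishes on $\ft$, then $\alpha|_\fs$ is a root of $\fc$.
\end{lemma}

\begin{proof}
We have $\alpha\notin\Phi^1$, so $\alpha|_\fs\ne0$. Let $V\subset\fg'$ be the irreducible $\fl_1$-module containing the root space of $\alpha$. We must find a $\fk$-invariant vector in $V$. The center of $\fk$ acts trivially, and we may treat the simple factors $\fa^\tau$ of $\fk$ one at a time.

Since $\Phi$ is simply laced, the weights of $V$ pair to $0$ or $\pm1$ with the coroots of $\fl_1$. So the cycle of factors $\fa$ acts through $R_1\otimes\dots\otimes R_e$, where each $R_j$ is a minuscule representation of $\fa$; we count the trivial representation as minuscule. Recall that there is one minuscule representation for each class in $\mathsf P/\mathsf Q$, the weight lattice modulo the root lattice.

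A product of two minuscule representations contains a minuscule one. Indeed, by \cite{PRV} it contains the irreducible representation whose extremal weight is the highest weight of the first factor plus the lowest weight of the second, and this weight pairs to $0$ or $\pm1$ with every coroot. Thus $\bigotimes R_j$ contains the minuscule representation $R$ of its class.

By hypothesis some weight of $\bigotimes R_j$ vanishes on the Cartan subalgebra of $\fa^\tau$. As $\tau$ permutes a basis of $\mathsf P$, this weight lies in $(1-\tau)\mathsf P$. So $R$ is trivial or, in the four cases above respectively, is an even exterior power of $\C^{2k}$, the vector representation, a representation of dimension $27$, or one of dimension $8$. Each of these has an $\fa^\tau$-invariant vector.
\end{proof}

\begin{proposition}\label{prop:conn}
$\sigma\in C^\circ$.
\end{proposition}

\begin{proof}
The element $\sigma$ normalizes $\fs$. Multiply it by an element of $C^\circ$ normalizing $\fs$, so that the product $\sigma'$ preserves a system of positive roots of $\fc$. Then $\sigma'$ fixes the sum $\xi\in\fs$ of the positive coroots, on which no root of $\fc$ vanishes. It also normalizes $\fh$, the centralizer of $\fs+\ft$. So it induces an element of $\cW$ which fixes $\ft+\C\xi$ pointwise.

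The pointwise stabilizer of a subspace is generated by the reflections in the roots vanishing on it. By Lemma~\ref{lem:inv} there are no such roots. Hence $\sigma'$ lies in the maximal torus. As it centralizes $\fk$, it is central in the Levi subgroup of $\fl_1$. That center is connected, because $G'$ is adjoint, and so it lies in $C^\circ$.
\end{proof}

\subsection{Step II: A lattice}
Replace $u$ by a root of $u$, so that $\sigma^N=1$. Put $\cO=\C[[t]]$. For a $\sigma$-stable subspace $V\subset\fg'$, let
\[
LV=\{A\in V((u)):A(\zeta u)=\sigma A(u)\}.
\]
This is a vector space over $\C((t))$, and the Killing form $\langle\,,\rangle$ on $L\fg'$ takes values in $\C((t))$. We have $\varphi\in L\fz\subset L\fc$.

By Proposition~\ref{prop:conn}, $\sigma=\exp(2\pi ix)$ for a rational element $x$ of some Cartan subalgebra of $\fc$. Translating by the coroot lattice, we may assume that the eigenvalues of $\ad x$ on $\fc$ lie in $[-1,1]$. Let $\fg'(c)$ be the $c$-eigenspace of $\ad x$, and put
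\[
\fp=\bigoplus_c\fg'(c)\,t^c\,\cO\ \subset\ L\fg'.
\]
This $\cO$-lattice is self-dual, is closed under brackets, and contains $\fk$. It also contains $\varphi$. Indeed, the component of $\varphi$ in $\fc\cap\fg'(c)$ involves only exponents $c+j>0$ with $j\in\Z$, and $c\le1$ forces $j\ge0$.

\begin{lemma}\label{lem:bound}
The lattice $\fp_\fl=\fp\cap L\fl$ is contained in $\fq=L\fl\cap\fl[[u]]$.
\end{lemma}

\begin{proof}
For $j>0$, let $U_j\subset\fl$ be the space of coefficients of $u^{-j}$ in elements of $\fp_\fl\cap u^{-j}\fl[[u]]$. It is a $\fk$-module contained in one eigenspace of $\sigma$, and $[U_j,U_j]\subset U_{2j}$. Elements of $\fp$ preserve the lattice $\fp$, so their adjoint eigenvalues are integral over $\cO$. Hence every $U_j$ consists of nilpotent elements of $\fg'$. In particular $U_j\cap\fh=0$.

Suppose $U_j\ne0$, and take a nonzero $\ft$-weight vector $A\in U_j$. Its weight is nonzero, and is a multiple of a root of $\fk$. So $U_j$ also contains a nonzero vector $A'$ of the opposite weight. The roots of $\fl$ with a given restriction to $\ft$ form a single $w$-orbit, and they are linearly independent. Since $A$ and $A'$ are eigenvectors of $\sigma$, we have $A=\sum c_\beta E_\beta$ and $A'=\sum c'_\beta E_{-\beta}$, summed over this orbit, with all coefficients nonzero. The bracket $[A,A']$ has weight zero, so it lies in $\fh$ and equals $\sum c_\beta c'_\beta[E_\beta,E_{-\beta}]\ne0$. This contradicts $U_{2j}\cap\fh=0$.
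\end{proof}

\subsection{Step III: The representation}
Let $\fm$ be the orthogonal complement of $\fl$ in $\fg'$, and put $\fp_\fm=\fp\cap L\fm$. Denote dual lattices in $L\fl$ and $L\fm$ by ${}^\vee$. Since $\fp$ is self-dual, its projections to $L\fl$ and $L\fm$ are $\fp_\fl^\vee$ and $\fp_\fm^\vee$. Therefore
\[
\fp_\fm^\vee/\fp_\fm\ \cong\ \fp/(\fp_\fl\oplus\fp_\fm)\ \cong\ \fp_\fl^\vee/\fp_\fl
\]
as $\fk$-modules. The operator $\ad\varphi$ commutes with $\fk$, vanishes on $L\fl$ and is invertible on $L\fm$. Thus $[\varphi,\fp_\fm^\vee]=[\varphi,\fp]\subset\fp_\fm$. Using Lemma~\ref{lem:bound}, define finite-dimensional $\fk$-modules
\[
M'=\fp_\fm/[\varphi,\fp_\fm^\vee],\qquad M''=\fq/\fp_\fl,\qquad M_P=M'\oplus M''\oplus(M'')^*.
\]
The form $\operatorname{Res}_{t=0}\langle(\ad\varphi)^{-1}A,A'\rangle\,dt$ is well defined on $M'$, and it is invariant, skew and nondegenerate. So $M_P$ is symplectic.

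On each weight space of $\ft$, the length of $\fp_\fm^\vee/[\varphi,\fp_\fm^\vee]$ is the $t$-adic order of the determinant of $\ad\varphi$. The eigenvalues of $\ad\varphi$ are the $\alpha(\varphi)$, so
\[
\sum_{\alpha\notin\Phi^0}v(\alpha)e^\alpha=\ch M'+\ch(\fp_\fl^\vee/\fp_\fl).
\]
The chain $\fp_\fl\subset\fq\subset\fq^\vee\subset\fp_\fl^\vee$ has quotients $M''$, $\fq^\vee/\fq$ and $(M'')^*$. Finally, $\fq^\vee=L\fl\cap u^{1-N}\fl[[u]]$. So $\fq^\vee/\fq$ is the sum of the nontrivial eigenspaces of $\sigma$ on $\fl$, which is $\fl/\fk$. This proves Theorem~\ref{th:local}.\qed

\section{The Main Theorem}\label{sec:main}

The map $\Lambda\to\fh^w$ sends $\MW\otimes\C$ into $\fz^w$. It sends the Cartan subalgebra of $\fg_i$ diagonally into the factors of \eqref{eq:k} belonging to $\Sigma_i$. Since $\fg_i\subset\fa_i^{\tau_\gamma}$, it extends to a homomorphism $\fg\to\fk$. The weights of $M_P$ are integral on $\Lambda$, so $M_P$ becomes a representation of $G$. By Lemma~\ref{lem:indep} its character involves no choices. At a point where $W$ is locally a product we have $\Phi=\Phi^0$ and $M_P=0$, so the choice of $\cP$ is also immaterial.

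\begin{definition}
The \emph{matter representation} is
\[
M=\bigoplus_i\Bigl(\adj_i^{\oplus2g_i}\oplus\rho_{0,i}^{\oplus2(g_i'-g_i)}\Bigr)\oplus\bigoplus_{P\in\cP}M_P.
\]
\end{definition}

A hypermultiplet in $\rho$ corresponds to a summand $\rho\oplus\rho^*$ of $M$, so $\frac12M_P$ plays the role of $\delta_P\rho_P$ in \cite{GM}.

\begin{theorem}[Main Theorem]\label{th:main}
Take any elliptic Calabi--Yau threefold with section, and let $X\to W\to B$ be a model as in Section~\ref{sec:G}. Then $M$ is a symplectic representation of $G$, and the following hold.
\begin{enumerate}
\item[(a)] The invariant $\mathcal R=30K_B^2+\frac12\bigl(\ct(X)-\sum_x\mu(X,x)\bigr)$ is given by
\[
\mathcal R=\sum_i\Bigl((g_i-1)\dch\adj_i+(g_i'-g_i)\dch\rho_{0,i}\Bigr)+\frac12\sum_P\dch M_P.
\]
\item[(b)] With $T=h^{1,1}(B)-1$, and $IH$ denoting intersection cohomology,
\[
\tfrac12\bigl(\dim M+\dim IH^3(W)\bigr)-\dim G=273-29T.
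\]
\item[(c)] For every $D\in\Lambda$, with $b=-\pi_*(D^2)$,
\[
\tfrac12\Tr_MD^2-\Tr_{\adj}D^2=-6K_B\cdot b,\qquad
\tfrac12\Tr_MD^4-\Tr_{\adj}D^4=3\,b\cdot b.
\]
\end{enumerate}
\end{theorem}

By polarization, (c) contains all the gauge and mixed anomaly equations, including those involving several factors or abelian factors. We prove it in Section~\ref{sec:GS}. For (a) and (b), we express both the character of $M$ and the Euler characteristic of $W$ through the valuations, and then compare.

\subsection{Step I: The character of $M$}
Let $\gamma$ run over the branches of $\Sigma_i$ at all the special points, and put
\[
\nu_i=2g_i-2-\sum_\gamma(e_\gamma-1).
\]
Hurwitz's formula for the monodromy cover says that, as characters of $\fg_i$,
\[
(2g_i-2)\adj_i+2(g_i'-g_i)\rho_{0,i}=(2g_i-2)\fa_i+\sum_\gamma(\fa_i-\fa_i^{\tau_\gamma}).
\]
Indeed, $\fa_i/\fa_i^{\tau_\gamma}$ consists of $0$, $1$ or $2$ copies of $\rho_{0,i}$ when $\tau_\gamma$ has order $1$, $2$ or $3$ on the diagram. Adding \eqref{eq:local} and using \eqref{eq:k}, we get
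\begin{equation}\label{eq:char}
\ch M-2\sum_i\ch\adj_i=\sum_i\nu_i\ch\fa_i+\sum_P\Bigl(\sum_{\alpha\in\Phi_P\setminus\Phi_P^0}v(\alpha)e^\alpha-\dim\fz_P+\dim\fz_P^w\Bigr).
\end{equation}

\subsection{Step II: Milnor fibers}
Let $p$ be a rational double point of a surface $F(z)=0$, with root system $\Psi$ of rank $r$, and let $\omega$ be a holomorphic volume form on $\C^3$ near $p$. Integrating over the vanishing cycles in $\{F=\epsilon\}$, put
\[
c(p)=\lim_{\epsilon\to0}\epsilon^{-r}\prod_{\alpha\in\Psi}\int_\alpha\omega/dF.
\]
If $F=aF_0$ and $\omega=b\,dz$ for units $a$ and $b$, then
\begin{equation}\label{eq:c}
c(p)=\kappa\,\bigl(b(p)/a(p)\bigr)^{|\Psi|}\,a(p)^{-r},
\end{equation}
where $\kappa\ne0$ depends only on $F_0$. For constant $a$ and $b$ this follows from (F2) and (F3). The general case reduces to that one by a weighted rescaling of $z$ and $\epsilon$.

Now let $F(z,t)$ be a germ such that $F(z,0)$ has a rational double point of rank $r$, and let $\omega$ depend holomorphically on $t$. Define $\Phi$, $\Phi^0$ and $v$ as in Section~\ref{sec:val}. Write $\ind$ for the winding number on a small circle.

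\begin{lemma}\label{lem:milnor}
The Milnor fiber $\mathbb F$ of $F$ satisfies
\[
\ct(\mathbb F)-1=r-\sum_{\alpha\notin\Phi^0}v(\alpha)-\ind_{t=0}\prod_{p}c(p),
\]
where $p$ runs over the singular points of the surface $F(\cdot,t)=0$, for $t\ne0$.
\end{lemma}

\begin{proof}
L\^e's theorem \cite{Le} allows non-isolated singularities of $F$. It says that $\mathbb F$ is obtained from the Milnor fiber of $F(\cdot,0)$ by attaching $k$ three-cells, where $k$ is the intersection number of $\{F=0\}$ with the polar curve relative to $t$. So $\ct(\mathbb F)-1=r-k$, and $k$ is the order in $t$ of the product of the nonzero critical values of $F(\cdot,t)$.

Consider the two-parameter family $F(\cdot,t)-\epsilon$. By Lemma~\ref{lem:period} and (F3), the product of the periods on all $\alpha\in\Phi$ is a unit in $(t,\epsilon)$ times the product of all the critical values. Fix $t\ne0$, divide by $\epsilon^{\rk\Phi^0}$ and let $\epsilon\to0$. The first product tends to $\prod_pc(p)\cdot\prod_{\alpha\notin\Phi^0}\alpha(\varphi)$. The second tends, up to sign, to the product of the nonzero critical values. Compare winding numbers.
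\end{proof}

\subsection{Step III: The Euler characteristic of $W$}

\begin{proposition}\label{prop:W}
We have
\[
60K_B^2+\ct(W)+\sum_ir_i\ct(\Sigma_i^\circ)+\sum_Pr_P=\sum_i\nu_i|\Psi_i|+\sum_P\sum_{\alpha\in\Phi_P\setminus\Phi_P^0}v(\alpha).
\]
\end{proposition}

\begin{proof}
The threefold $W$ is a hypersurface in a $\mathbb P^2$-bundle $\mathbb P$ over $B$. The Chern class formula for the Euler characteristic of a smooth hypersurface in its class gives $-60K_B^2$ \cite{SVW}. By the theorem of Parusi\'nski and Pragacz \cite{PP}, this number minus $\ct(W)$ is the degree of $c(\cO(W))^{-1}\cap c_*(\psi)$. Here $c_*$ is MacPherson's transformation, and $\psi(x)=\ct(\mathbb F_x)-1$, with $\mathbb F_x$ the Milnor fiber of $W$ at $x$. On the singular curve over $\Sigma_i$, the general value of $\psi$ is $r_i$ and $\cO(W)$ has degree $-6K_B\cdot\Sigma_i$. Hence
\begin{equation}\label{eq:PP}
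-60K_B^2-\ct(W)=\sum_ir_i\bigl(\ct(\Sigma_i^\circ)+6K_B\cdot\Sigma_i\bigr)+\sum_P\psi(x_P).
\end{equation}

It remains to add up the winding numbers in Lemma~\ref{lem:milnor}. Let $\Theta$ be the four-form on $\mathbb P$ with a simple pole along $W$ and residue $\Omega$. At a singular point $p$ over $\Sigma_i^\circ$, choose a local equation $F$ of $W$ and a function $t$ with $dt|_{\Sigma_i}\neq0$. Compute $c(p)$ on the level set of $t$, with $\omega=F\Theta/dt$, and put
\[
\xi_i=c(p)\,(dt|_{\Sigma_i})^{|\Psi_i|}.
\]
Take product coordinates $(z,s)$, with $F=aF_0(z)$ and $\Theta=h\,dz\wedge ds/F_0$. Then \eqref{eq:c} gives $\xi_i=\kappa\,a^{-r_i}(h\,ds)^{|\Psi_i|}$ along $z=0$. So $\xi_i$ is independent of $t$, and is a nowhere vanishing holomorphic section of $K_{\Sigma_i^\circ}^{|\Psi_i|}\otimes\cO(W)^{-r_i}$. On the normalization of $\Sigma_i$ we therefore have
\[
\sum_\gamma\ind_\gamma\xi_i=|\Psi_i|(2g_i-2)+6r_iK_B\cdot\Sigma_i.
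\]

At a special point, use an admissible coordinate $t$. Then $dt$ vanishes to order $e_\gamma-1$ on $\gamma$, so the branch contributes $\ind_\gamma\xi_i-|\Psi_i|(e_\gamma-1)$ to the winding number in Lemma~\ref{lem:milnor}. The total contribution of $\Sigma_i$ is $\nu_i|\Psi_i|+6r_iK_B\cdot\Sigma_i$. Substitute in \eqref{eq:PP}. The terms $K_B\cdot\Sigma_i$ cancel, and the proposition follows.
\end{proof}

\subsection{Step IV: Proof of (a) and (b)}
Let $x$ run over the singular points of the surface $X_0$ above $P$. They have root systems $\Phi_x\subset\Phi_P\setminus\Phi_P^0$, of ranks $r_x$, and they include the singular points of $X$ above $P$. The fiber of $X\to W$ over $x_P$ is a tree of $r_P-\sum r_x$ rational curves. So the left side of Proposition~\ref{prop:W} equals
\[
60K_B^2+\ct(X)+\sum_{P,x}r_x.
\]

A root $\alpha\in\Phi_P$ gives the zero weight of $\Lambda$ exactly when it lies in some $\Phi_x$. Indeed, those roots are contracted in $X$. Any other root is, up to sign, a nonzero effective curve on $X_0$, so it pairs nontrivially with an ample divisor. That divisor is the sum of an element of $\Lambda$, a multiple of $S$ and a pullback from $B$, and the last two are orthogonal to $\alpha$.

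Apply Lemma~\ref{lem:milnor} to the germ $(X,x)$, whose nearby slices are smooth. It gives
\[
\sum_{\alpha\in\Phi_x}v(\alpha)=r_x+\mu(X,x).
\]
Now remove the roots of weight zero from the right side of Proposition~\ref{prop:W}. By \eqref{eq:char}, what remains is $\dch M-2\dch\adj$. Hence
\[
60K_B^2+\ct(X)-\sum_x\mu(X,x)=\dch M-2\dch\adj,
\]
which is (a).

For (b), note that $r_P=\dim\fz_P+\sum_\gamma e_\gamma r_i$. Therefore
\[
\sum_i r_i\ct(\Sigma_i^\circ)+\sum_P r_P=-\sum_i\nu_ir_i+\sum_P\dim\fz_P.
\]
Taking dimensions in \eqref{eq:char} and using Proposition~\ref{prop:W}, we get
\begin{equation}\label{eq:dim}
\dim M-2\sum_i\dim\fg_i=60K_B^2+\ct(W)+\sum_P\dim\fz_P^w.
\end{equation}

We claim that the last two terms add up to the Euler characteristic of $IH^*(W)$. Away from the $x_P$, the threefold $W$ has quotient singularities, so it is a rational homology manifold. Near $x_P$, let $W'$ be its base change by $t=u^N$. The simultaneous resolution is a semismall resolution of $W'$. By the decomposition theorem \cite{BBD,Sa}, the direct image of the constant sheaf is the intersection complex of $W'$ plus constant sheaves, of total rank $\rk\Phi^0$, on the smooth branches of the singular locus. So the local intersection cohomology of $W'$ is $\C$ in degree $0$ and $\fz_P$ in degree $2$. The latter restricts isomorphically to the second cohomology of a nearby slice in a small ball, so the deck transformation acts on it by $w$. Taking invariants gives $\C$ and $\fz_P^w$ for $W$, which proves the claim.

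A resolution of $W$ has $h^{1,0}=h^{2,0}=0$. By the decomposition theorem, its second cohomology is $IH^2(W)$ plus one class for each exceptional divisor. So $IH^1(W)=0$, and $\dim IH^2(W)$ is the rank of the divisor class group of $W$, namely $T+2+\rk\MW$. By Poincar\'e duality the right side of \eqref{eq:dim} is
\[
60K_B^2+2T+6+2\rk\MW-\dim IH^3(W).
\]
Noether's formula gives $K_B^2=9-T$, and (b) follows.\qed

\section{Another look at $M$: the Green--Schwarz equations}\label{sec:GS}

We prove (c) by computing the holomorphic Euler characteristic of a line bundle in two ways, on a smooth cover of $X$.

\subsection{The cover}
Let $N$ be divisible by the orders of the Weyl groups of all the $\Phi_P$, and let $H$ be sufficiently ample on $B$. Choose a smooth curve in $|NH|$ which passes through each $P\in\cP$ with an admissible local equation and is transverse to the discriminant elsewhere. Let $\varpi:B'\to B$ be the cyclic cover of degree $N$ branched along it, with ramification divisor $R$.

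The threefold $X\times_BB'$ is smooth away from $\cP$. Near a special point it is the family over the $u$-disc of Section~\ref{sec:val}. Inserting the simultaneous resolutions, we obtain a compact complex manifold $Y$, possibly not projective, and a flat map $\pi:Y\to B'$ with $K_Y=\pi^*R$. Every fiber is a Kodaira fiber on a smooth elliptic surface.

Let $\delta$ be the class of a fiber. The \emph{roots} of a fiber are the classes of square $-2$ in the lattice spanned by its components. They are the classes $\alpha+k\delta$, where $k\in\Z$ and $\alpha$ is a root of the rational double point. The components of a reducible fiber are its simple roots.

Over a special point, call $\beta=\alpha+k\delta$ \emph{generic} if $\alpha\in\Phi_P^0$. These are the roots of the nearby reducible fibers of $Y_u$, $u\neq0$. Call the other roots \emph{isolated}. The period of an isolated root vanishes to order $n(\beta)=Nv(\alpha)$.

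Let $\Sigma$ run over the components of the curves $\varpi^{-1}(\Sigma_i)$, with normalizations $\widetilde\Sigma$. Write $\Delta_\Sigma^+$ for the positive roots of a general fiber over $\Sigma$, and put $\nu(\Sigma)=\deg K_{\widetilde\Sigma}-R\cdot\Sigma$. A branch of $\Sigma_i$ meeting the branch curve with multiplicity $e$ has $e$ preimages. It contributes $N-e$ to Hurwitz's formula and $e(N-1)$ to the intersection with $R$. Thus
\begin{equation}\label{eq:nu}
\sum_{\Sigma\text{ over }\Sigma_i}\nu(\Sigma)=N\nu_i.
\end{equation}

\subsection{Line bundles of degree one}
Put $m(-q)=(q^3-q)/6$ for $q>0$, and $m(k)=0$ for $k\ge0$.

\begin{proposition}\label{prop:RR}
Let $L$ be a line bundle on $Y$ with $L\cdot\delta=1$, and put $\theta=\frac12(\pi_*(L^2)-\varpi^*K_B)$. Then
\begin{multline}\label{eq:RR}
\chi(Y,L)+\sum_\Sigma\nu(\Sigma)\sum_{\beta\in\Delta_\Sigma^+}m(L\cdot\beta)+\sum_P\sum_{\substack{\beta>0\\ \text{isolated}}}n(\beta)\,m(L\cdot\beta)\\
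=\chi(\cO_{B'})+\tfrac12\theta\cdot(\theta-K_{B'}).
\end{multline}
\end{proposition}

\begin{proof}
The sums are finite because $L\cdot\delta>0$. We describe two operations on $(Y,L)$ which preserve both sides, and use them to make $L$ nef on the fibers.

\medskip\noindent\emph{Flops.}
Let $\beta$ be an isolated simple root. By (F1) and Lemma~\ref{lem:period}, a neighborhood of the curve $\beta$ is the pullback of the resolved ordinary double point by $u\mapsto u^{n(\beta)}$. It can therefore be flopped. The result $Y^+$ is again a smooth family of elliptic surfaces near that fiber. If we identify homology groups through $Y_u=Y_u^+$ for $u\ne0$, the positive roots change only in that $\beta$ is replaced by $-\beta$ (the elementary modification of \cite{BR}).

The bundle $L$ and its transform $L^+$ have the same direct image on the contracted threefold. For an ordinary double point, the first higher direct image of a line bundle of degree $k$ has length
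\[
\sum_{j\ge0}(j+1)\,h^1(\mathbb P^1,\cO(k+j))=m(k).
\]
By flat base change the length in our case is $n(\beta)m(k)$. So
\[
\chi(Y,L)+n(\beta)m(L\cdot\beta)=\chi(Y^+,L^+)+n(\beta)m(-L\cdot\beta).
\]
Hence the left side of \eqref{eq:RR} is unchanged. The class $\theta$ is unchanged as well.

\medskip\noindent\emph{Reflections.}
The monodromy of each family $Y_u$ is trivial. So the components of the general fibers over $\Sigma$ are parametrized by an unramified cover of $\widetilde\Sigma$. Suppose that $L$ has degree $-q<0$ on the curves of a connected component $\Gamma$ of this cover. Let $E\subset Y$ be the surface which they sweep out.

We first arrange by flops that these curves remain irreducible at each special point. Let $I$ be the set of their classes in the nearby surface $Y_u$. It does not contain all the components of a fiber, since monodromy fixes the component meeting the zero section. The only relations among the components of the fibers of $Y_u$ say that each fiber has class $\delta$. So there is a real linear form $A$ on the root lattice which vanishes on $I$, is positive on all the other components, and has $A(\delta)=1$. For general such $A$, the roots on which it vanishes lie in the span of $I$. Their periods vanish, so they are generic, and they form the finite root system with base $I$.

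Add to $A$ a small form which is positive on the current simple roots. The new form defines a system of positive roots which contains all positive generic roots, and in which the elements of $I$ are simple. It is negative on only finitely many of the current positive roots. As long as there is one, there is a simple one, which must be isolated; we flop it. After finitely many flops, every element of $I$ is the class of a smooth rational curve in the special fiber. Near such a curve the family is a product, because its period vanishes.

The curves of $\Gamma$ in one general fiber form an orbit of diagram symmetries. So either they are disjoint, or they are the two middle curves of a diagram $A_{2k}$. Classes from different fibers of $Y_u$ are orthogonal, so the corresponding curves stay disjoint at $u=0$.

In the disjoint case $E$ is a $\mathbb P^1$-bundle over $\Gamma$, with fiber $\ell$. Put $\nu(\Gamma)=\deg(\Gamma/\widetilde\Sigma)\,\nu(\Sigma)$. Adjunction gives $E|_E\equiv K_{E/\Gamma}+\nu(\Gamma)\ell$. Also $L|_E\equiv\frac q2K_{E/\Gamma}+d\ell$ for some $d\in\Q$. By Riemann--Roch on $E$,
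\begin{equation}\label{eq:E}
\chi(L|_{qE})=\sum_{j=0}^{q-1}(2j-q+1)\bigl(d-j\nu(\Gamma)+1-g(\Gamma)\bigr)=-\nu(\Gamma)\,m(-q).
\end{equation}
We replace $L$ by $L'=L-qE$. This increases $\chi$ by $\nu(\Gamma)m(-q)$.

In the $A_{2k}$ case we take $L'=L-2qE$. The double cover $\Gamma\to\widetilde\Sigma$ induces an unramified double cover of a neighborhood of $E$, on which $E$ splits into two $\mathbb P^1$-bundles $E_1,E_2$ over $\Gamma$. Subtract $qE_1$, $2qE_2$ and $qE_1$ in turn. The degrees on the relevant rulings are $-q$, $-2q$ and $-q$, so \eqref{eq:E} applies each time. Dividing by the degree of the cover, we find
\[
\chi(L')-\chi(L)=\nu(\Sigma)\bigl(2m(-q)+m(-2q)\bigr).
\]

In both cases $L'\cdot\beta=L\cdot s\beta$ on every fiber, where $s$ is the longest element of the Weyl group generated by the curves of $\Gamma$ in that fiber. This element negates the positive roots spanned by those curves. It permutes the remaining positive roots, and it preserves periods. So the second sum in \eqref{eq:RR} is unchanged, while the first decreases by exactly the amount by which $\chi$ increases. The class $\theta$ is unchanged: on the surface over a general curve in $B'$, the bundle $L'$ is obtained from $L$ by reflections in $(-2)$-curves.

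\medskip\noindent\emph{The nef case.}
Each reflection lowers the number of roots in $\bigcup\Delta_\Sigma^+$ on which $L$ is negative, and flops do not change this number. So we may assume that it is zero. A simple root over a special point on which $L$ is negative is then isolated. Flopping it lowers the number of positive roots on which $L$ is negative. So we may assume that $L$ is nef on every fiber $F$.

Then $H^1(F,L)$, which is dual to $H^0(F,L^{-1})$, vanishes. To see this, suppose that a nonzero section of $L^{-1}$ vanishes on the maximal subdivisor $F'<F$, and put $F''=F-F'$. Then $(L+F')\cdot F''\le0$. If $F'=0$ this contradicts $L\cdot F=1$. Otherwise it contradicts $F'\cdot F''=-(F'')^2>0$.

So $R\pi_*L$ is a line bundle. Riemann--Roch on the surface over a general curve in $B'$ shows that its numerical class is $\theta$. Both sums in \eqref{eq:RR} vanish, and the formula is Riemann--Roch on $B'$.
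\end{proof}

\subsection{Proof of (c)}
Apply Proposition~\ref{prop:RR} to the pullback of $\cO_X(S+kD)$, for $k\in\Z$. Since $D|_S$ is trivial and $S|_S=K_B$, we have $\theta=-\frac12k^2\varpi^*b$. So the right side of \eqref{eq:RR} is
\[
\chi(\cO_{B'})+\tfrac14k^2\,(NK_B\cdot b+R\cdot\varpi^*b)+\tfrac18k^4N\,b\cdot b.
\]
By Riemann--Roch, $\chi(Y,L)$ is a polynomial in $k$ of degree at most three. Its coefficient of $k^2$ is $\frac12S\cdot D^2-\frac14K_Y\cdot D^2=\frac14R\cdot\varpi^*b$.

Let $\alpha$ be a positive root of a rational double point, and put $y=kD\cdot\alpha$. The positive roots $\pm\alpha+j\delta$ contribute
\[
\sum_{j\ge0}m(y+j)+\sum_{j\ge1}m(-y+j)=\frac{(y+1)y(y-1)(y-2)}{24}=\frac{y^4-2y^3-y^2+2y}{24}
\]
for every integer $y$. Put $a_j=\frac12\Tr_MD^j-\Tr_{\adj}D^j$ for $j=2,4$. By \eqref{eq:char} and \eqref{eq:nu}, the sum of $(D\cdot\alpha)^j$ over all these $\alpha$, weighted by $\nu(\Sigma)$ or $n(\alpha)$, is $Na_j$. Comparing the coefficients of $k^4$ and $k^2$ in \eqref{eq:RR} gives
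\[
\tfrac1{24}a_4=\tfrac18\,b\cdot b,\qquad-\tfrac1{24}a_2=\tfrac14K_B\cdot b.
\]
This completes the proof of Theorem~\ref{th:main}.\qed

\section{The representations which occur}\label{sec:list}

Table~\ref{tab:A} evaluates \eqref{eq:local} in some cases where $v$ is constant. The first five lines reproduce entries of \cite[Table A]{GM}, including the half-representations and the absence of matter at the branch points for $I_{2k}$. In the last line of the table, three branches of one $\mathfrak{su}(2)$ curve give $\mathbf4\oplus\mathbf2\oplus\mathbf2$, which contains the triple-point representation studied in \cite{KMRT}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|l|}\hline
$\Phi$&$\Phi^0$&$w|_\fz$&$v$&$M_P$&Situation\\\hline
$A_n$&$A_{n-1}$&$1$&$1$&$\fund\oplus\fund^*$&$\mathfrak{su}(n)$\\
$D_n$&$A_{n-1}$&$1$&$1$&$\wedge^2\oplus(\wedge^2)^*$&$\mathfrak{su}(n)$\\
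$D_{2k}$&$A_{2k-1}$&$-1$&$1/2$&$0$&$\mathfrak{sp}(k)$, branch point\\
$D_{2k+2}$&$A_{2k}$&$-1$&$1/2$&$\fund$&$\mathfrak{sp}(k)$, branch point\\
$E_8$&$E_7$&$-1$&$1/2$&$\mathbf{56}$&$\mathfrak e_7$\\\hline
$A_2$&$\emptyset$&order $3$&$2/3$&$\mathbf1\oplus\mathbf1$&two type $II$ curves crossing\\
$A_{2n-1}$&$2A_{n-1}$&$-1$&$3/2$&$(\adj\oplus\mathbf1)^{\oplus2}$&$\mathfrak{su}(n)$ on a cusp\\
$D_4$&$3A_1$&$-1$&$1/2$&$\mathbf2\otimes\mathbf2\otimes\mathbf2$&triple point\\\hline
\end{tabular}
\smallskip
\caption{Some local representations.}\label{tab:A}
\end{table}

\begin{corollary}\label{cor:list}
Every nontrivial irreducible $\fg_i$-summand of $M_P$ occurs in one of the following representations of $\fa_i$, or in its dual:
\begin{itemize}
\item[($\bullet$)] for $\mathfrak{sl}_n$, with $V=\C^n$: $V$, $V\otimes V$, $V\otimes V^*$, $\wedge^3V$ $(n\le8)$, $V\otimes\wedge^2V$ $(n=4)$, $V^{\otimes3}$ $(n=2)$;
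\item[($\bullet$)] for $\mathfrak{so}_{2n}$, $n\geq4$: the vector representation, and the half-spin representations if $n\le7$;
\item[($\bullet$)] $\mathbf{27}$ for $\mathfrak e_6$, and $\mathbf{56}$ for $\mathfrak e_7$.
\end{itemize}
There is none for $\mathfrak e_8$.
\end{corollary}

\begin{proof}
By \eqref{eq:local}, every irreducible summand of $M_P$ occurs in $\fg'/\fl$. As in Lemma~\ref{lem:inv}, each irreducible $\fl$-summand of $\fg'/\fl$ is a tensor product of minuscule representations. A root outside $\Phi^0$ has square length $2$ and is not in the span of $\Phi^0$. So the square lengths of the highest weights of the tensor factors add up to less than $2$. These square lengths are $k(n-k)/n$ for $\wedge^k\C^n$, $1$ and $n/4$ for the vector and half-spin representations of $\mathfrak{so}_{2n}$, $4/3$ for $\mathbf{27}$, and $3/2$ for $\mathbf{56}$. The list follows.
\end{proof}

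In particular, neither the fourth symmetric power for $\mathfrak{su}(2)$ nor the third for $\mathfrak{su}(3)$ ever occurs in $M$, as was argued from Dynkin diagrams in \cite[\S9]{KMRT}. The list does allow the representation $\mathbf{20}\subset V\otimes\wedge^2V$ of $\mathfrak{su}(4)$. We close by showing that it occurs on a compact threefold.

\begin{example}
Take the Levi subsystems $2A_3\subset A_7\subset E_8$, and the involution in the Weyl group of $A_7$ which exchanges the two blocks. On the two-dimensional center of the Levi subalgebra of type $2A_3$, it has eigenvectors $e_\pm$ with eigenvalues $\pm1$. Let $q_1,q_2,q_6$ be general binary forms of degrees $1,2,6$, and put $a=q_1e_++\sqrt{q_2}\,e_-$. The basic invariants $\epsilon_j=\epsilon_j(a)$ of $E_8$ are binary forms of degree $j$. Let $s$ be the fiber coordinate on $\cO_{\mathbb P^1}(3)$, and substitute $z=s^2+q_6$ in the miniversal deformation
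\[
y^2=x^3+(\epsilon_2z^3+\epsilon_8z^2+\epsilon_{14}z+\epsilon_{20})x+z^5+\epsilon_{12}z^3+\epsilon_{18}z^2+\epsilon_{24}z+\epsilon_{30}.
\]
This is a Calabi--Yau Weierstrass model over the Hirzebruch surface $\mathbb F_3$, and it has no $(4,6)$ point. For $s\ne0,\infty$, the slices along the ruling have rational double points. Along $s=0$ the equation is minimal, because $q_6$ is general. At every point of $s=\infty$, the coefficient $g$ has multiplicity two.

The two $A_3$ points trace out a single irreducible curve with no monodromy on the diagram, so $\fg$ has a factor $\mathfrak{su}(4)$. Let $\alpha$ be a root in $\mathbf4\otimes\mathbf6\subset\wedge^3\C^8\subset\mathfrak e_8$. At a zero of $\alpha(a)$, two smooth branches of the curve meet at a point $P$ where the slice has type $D_7\supset A_3+D_3$. An admissible slice at $P$ has the same type, since its root system still has $2A_3$ as a proper Levi subsystem and so cannot have smaller rank. By \eqref{eq:local}, $M_P$ contains $\mathbf4\otimes\mathbf6$, whose restriction to the diagonal $\mathfrak{su}(4)$ contains $\mathbf{20}$.
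\end{example}

\end{document}
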